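\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dee}{\,\mathrm{d}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of localization of generalized Wannier functions]{A short proof of exponential localization of generalized Wannier functions for non-periodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

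\begin{document}

\begin{abstract}
Generalized Wannier functions are localized orbitals which form an orthonormal basis for the occupied states of an insulator, crystalline or not. Lu, Stubbs, and Watson proved that, in two dimensions, exponentially localized ones exist if the projected position operator $PXP$ has uniform spectral gaps, and that they are found by diagonalizing the second coordinate in each band of $PXP$. We give a short proof of their full theorem. The main observation is that the band projectors are Riesz projectors of one normal operator which differs from $X$ by a bounded local operator. A single Combes--Thomas estimate then controls all bands at once, and the decay of the eigenfunctions follows from Chebyshev's inequality. The proof also applies in higher dimensions and on lattices.
\end{abstract}

\maketitle

\section{Introduction}

For independent electrons, the ground state of an insulator is determined by the Fermi projection $P$, the spectral projector of the Hamiltonian onto the occupied energies. An orthonormal basis of $\range(P)$ made of localized functions describes this state in terms of local orbitals. Such bases are widely used in the theory of polarization and in electronic structure computations \cite{MMYSV}.

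In a crystal these bases can be built from Bloch functions, and in two dimensions they can be chosen to decay exponentially exactly when the Chern number is zero \cite{Panati,MPPT}. Without periodicity a different construction is needed. In one dimension, Kivelson \cite{Kivelson} proposed using the eigenfunctions of $PXP$, where $X$ is the position operator, and Nenciu and Nenciu \cite{NN} proved that they form an exponentially localized basis. Lu, Stubbs, and Watson \cite{LSW} extended the construction to two and more dimensions under a gap condition on $PXP$.

In this work we give a much shorter proof of the main theorem of \cite{LSW}, with the same hypotheses and the same basis. Apart from textbook facts, we use one outside result: the exponential decay of the integral kernel of $P$. This holds for every insulator considered here, has nothing to do with the spectrum of $PXP$, and is taken from the literature in \cite{LSW} as well.

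\subsection{Paper Organization}
Section \ref{sec:idea} states the theorem and explains the idea of the proof, and Section \ref{sec:previous} compares it with earlier work. After fixing notation in Section \ref{sec:notation}, we give the precise assumptions in Section \ref{sec:statement} and divide the theorem into steps. These are proved in Sections \ref{sec:sa}--\ref{sec:decay}. Section \ref{sec:extensions} treats higher dimensions and discrete models.

\subsection{The Main Theorem and the Idea of the Proof} \label{sec:idea}
Let
\begin{equation} \label{eq:H}
  H = (-i\nabla + A(\vec{x}))^2 + V(\vec{x})
\end{equation}
act in $L^2(\R^2)$. Let $X$ and $Y$ be multiplication by the coordinates $x_1$ and $x_2$ along any two non-parallel axes.

\begin{theorem}[Main Theorem; {\cite[Theorem 1.1]{LSW}}] \label{th:main}
Let $H$ satisfy the regularity and gap conditions of Assumptions \ref{as:reg} and \ref{as:gap}, and let $P$ be its Fermi projection. Suppose that $PXP$ has uniform spectral gaps (Assumption \ref{as:usg}), with bands $\sigma_j$ and band projectors $P_j$, $j \in \cJ$. Then there are constants $C, \gamma > 0$, functions $\psi_{j,m}$, and real numbers $b_{j,m}$, where $j \in \cJ$ and $m$ runs over a countable set $\cM_j$, with the following properties.
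\begin{enumerate}
\item The functions $\psi_{j,m}$ form an orthonormal basis of $\range(P)$.
\item For all $j$, all $m$, and all $a \in \sigma_j$,
\[
  \int_{\R^2} e^{2\gamma \sqrt{1 + (x_1 - a)^2 + (x_2 - b_{j,m})^2}}\, |\psi_{j,m}(\vec{x})|^2 \dee\vec{x} \leq C .
\]
\item For each $j$, the family $\{\psi_{j,m}\}_{m \in \cM_j}$ is an eigenbasis of $P_j Y P_j$ on $\range(P_j)$, with eigenvalues $b_{j,m}$.
\end{enumerate}
Any choice of orthonormal eigenbases in (3) has properties (1) and (2).
\end{theorem}

The main task is to show that the $P_j$ are exponentially local, uniformly in $j$. The usual method is to conjugate by a weight $e^{\phi}$ of small slope and to show that the gaps survive. Applied to $PXP$, this meets an obstacle. The conjugation changes $P$ slightly, but the change is multiplied by $X$, so the perturbation is in general unbounded.

We apply the method to a different operator. Let $Q := I - P$ and, for a constant $\kappa > 0$, put
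\begin{equation} \label{eq:N-intro}
  N := PXP + QXQ + i\kappa Q .
\end{equation}
Adding $QXQ$ makes $N - X$ bounded and local. Since $X$ commutes with every weight, conjugation now changes $N$ by an operator of small norm. The spectrum of $QXQ$ may fill the gaps of $PXP$, but the term $i \kappa Q$ lifts it off the real axis. Hence every $P_j$ is a Riesz projector of $N$, and one resolvent identity handles all $j$.

The remaining task is to localize an eigenfunction $\psi \in \range(P_j)$ of $P_j Y P_j$. If its eigenvalue is $b$ and $a \in \sigma_j$, then
\[
  (X - a)\psi = (X-a)P_j\, \psi, \qquad (Y - b)\psi = [Y,P_j]\, \psi .
\]
The operators on the right remain bounded after conjugation by $e^\phi$. So the probability density proportional to $|e^\phi \psi|^2$ has bounded second moment about $(a,b)$, and most of its mass lies in a disc of fixed radius. On that disc the weight is harmless, and this bounds $\|e^\phi\psi\|$.

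\subsection{Previous Works on Generalized Wannier Functions} \label{sec:previous}
The theorem, the construction of the basis, and the plan of treating each band as a quasi-one-dimensional system are due to Lu, Stubbs, and Watson \cite{LSW}. They build on \cite{Kivelson,NN}; quasi-one-dimensional Hamiltonians had been treated by Cornean, Nenciu, and Nenciu \cite{CNN}. The present proof removes three parts of the argument of \cite{LSW}.
\begin{itemize}
\item Uniformity in $j$ is obtained there from a shifting lemma and a two-stage perturbation of the resolvent of $PXP$ (Appendices B and A.1). The operator \eqref{eq:N-intro} replaces both.
\item A pointwise bound on the kernel of $P_j$ is proved there through $L^2 \to L^\infty$ and $L^1 \to L^\infty$ estimates (Appendix A.2). We need no kernel for $P_j$. Commutators are bounded by Cauchy's estimate, and compactness comes from $P$.
\item The decay of eigenfunctions is proved there, following \cite{NN}, with an auxiliary complex potential, two Neumann series, and a commutator inequality for positive operators (Section 7). The second moment argument replaces all of these.
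\end{itemize}

We know of no other proof of Theorem \ref{th:main}. Lu and Stubbs \cite{LS} use the results of \cite{LSW} as an input to pass from algebraic to exponential localization. Bols \cite{Bols} recently proved that, on the lattice $\Z^2$, an exponentially localized basis exists if and only if the Chern number vanishes. That work builds strips by means of Lin's theorem, finds a rapidly decaying basis, and then upgrades it to an exponentially decaying one. Its main theorem does not cover the continuum and does not concern the eigenfunctions of $P_jYP_j$.

Our tools are classical. Conjugation by exponential weights, and analyticity in the weight, are the method of Combes and Thomas \cite{CT}; see Prodan \cite{Prodan} for another application to Wannier functions. Boundedness of the off-diagonal part of $X$ is a basic fact in the theory of band electrons in an electric field \cite{Nenciu}. Adding an imaginary term to a position operator is an idea of \cite{NN}, where the term is a spatial cutoff and is used in the eigenvalue equation. Our compactness step is a version of the cutoff argument in \cite{NN,CNN,LSW}. The last step is an estimate with truncated weights in the manner of Agmon \cite{Agmon}. Its mechanism, a linear potential dominating a bounded local operator, is that of Wannier--Stark localization (see, for example, \cite[Section 5]{DHLV}). An earlier bootstrap argument for polynomial decay of the eigenfunctions of $PXP$ is due to Niu \cite{Niu}.

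\section{Notation and Conventions} \label{sec:notation}

We write $|\vec{x}| := (x_1^2 + x_2^2)^{1/2}$ in the chosen coordinates. If the axes are oblique this norm is equivalent to the Euclidean one, so only the constants in \eqref{eq:kernel} below are affected. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm, and $\cD(\cdot)$ the domain of an operator. Functions are identified with multiplication operators.

A \emph{$\gamma$-weight} is a bounded real function $\phi$ on $\R^2$ with $|\phi(\vec{x}) - \phi(\vec{x}')| \leq \gamma |\vec{x} - \vec{x}'|$. For a bounded operator $T$ we set
\[
  T_\phi := e^{\phi}\, T e^{-\phi}, \qquad \|T\|_\gamma := \sup \{ \|T_\phi\| : \phi \text{ is a $\gamma$-weight} \} \in [0,\infty].
\]
The quantity $\|T\|_\gamma$ is subadditive and submultiplicative in $T$, is nondecreasing in $\gamma$, and is at least $\|T\|$. Since weights are bounded, each $T_\phi$ is a bounded operator, and $e^{\pm\phi}$ preserve $\cD(X)$ and $\cD(Y)$.

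If $\Pi$ is an orthogonal projector and $W \in \{X,Y\}$, we regard $\Pi W \Pi$ as an operator in $\range(\Pi)$ with domain $\cD(W) \cap \range(\Pi)$.

\section{Precise Statement of Main Theorem} \label{sec:statement}

We first list the assumptions on $H$, which are those of \cite{LSW}.

\begin{assumption}[Regularity] \label{as:reg}
In \eqref{eq:H}, $A \in L^4_{\mathrm{loc}}(\R^2;\R^2)$, $\operatorname{div} A \in L^2_{\mathrm{loc}}(\R^2)$, and $V$ is real with $\sup_{\vec{x}} \int_{|\vec{x}' - \vec{x}| \leq 1} |V(\vec{x}')|^2 \dee\vec{x}' < \infty$.
\end{assumption}

\begin{proposition}[{\cite[Proposition 2.4]{MMP}}] \label{prop:kernel}
Under Assumption \ref{as:reg}, $H$ is essentially self-adjoint on $C_c^\infty(\R^2)$. If $E_- < E_+$ are real numbers outside $\sigma(H)$, then the spectral projector of $H$ for $(E_-,E_+)$ has an integral kernel bounded in modulus by $C_0 e^{-\mu |\vec{x} - \vec{x}'|}$ for some $C_0,\mu > 0$.
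\end{proposition}

\begin{assumption}[Spectral gap] \label{as:gap}
We have $\sigma(H) = \Sigma_0 \cup \Sigma_1$, where $\Sigma_0$ is bounded and $\dist(\Sigma_0,\Sigma_1) > 0$. The Fermi projection $P$ is the spectral projector of $H$ for $\Sigma_0$.
\end{assumption}

Such a $P$ is a finite sum of projectors as in Proposition \ref{prop:kernel}. Hence, for some $C_0, \mu > 0$,
\begin{equation} \label{eq:kernel}
  |P(\vec{x},\vec{x}')| \leq C_0 e^{-\mu|\vec{x} - \vec{x}'|}.
\end{equation}
We use nothing else about $H$. For a $\gamma$-weight $\phi$, the kernel of $P_\phi$ is bounded by $C_0 e^{-(\mu - \gamma)|\vec{x} - \vec{x}'|}$, so Young's inequality gives
\begin{equation} \label{eq:P-local}
  \|P\|_\gamma < \infty \qquad \text{for } 0 < \gamma < \mu .
\end{equation}

Two general lemmas, proved in Section \ref{sec:sa}, show what follows from a bound of this kind.

\begin{lemma} \label{lem:cauchy}
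Let $\gamma > 0$ and $\|T\|_{2\gamma} \leq M < \infty$.
\begin{enumerate}
\item If $\phi$ is an $\epsilon$-weight with $0 < \epsilon \leq \gamma$, then $\|T_\phi - T\| \leq \epsilon M/\gamma$.
\item If $W \in \{X,Y\}$, then $T$ preserves $\cD(W)$, and $[W,T]$ extends to a bounded operator with $\|[W,T]\|_\gamma \leq M/\gamma$.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{lem:sa}
Let $\Pi$ be an orthogonal projector with $\|\Pi\|_\gamma < \infty$ for some $\gamma > 0$, let $\Pi^\perp := I - \Pi$, and let $W \in \{X,Y\}$. Then $\Pi W \Pi$ and $\Pi^\perp W \Pi^\perp$ are self-adjoint, and
\begin{equation} \label{eq:diag}
  \Pi W \Pi \oplus \Pi^\perp W \Pi^\perp = W + (2\Pi - I)[W,\Pi],
\end{equation}
both sides having domain $\cD(W)$.
\end{lemma}

In particular $PXP$ is self-adjoint, and we can state the last assumption.

\begin{assumption}[Uniform spectral gaps] \label{as:usg}
There are constants $d > 0$ and $D < \infty$, and countably many nonempty closed sets $\sigma_j \subset \R$, $j \in \cJ$, which cover $\sigma(PXP)$ and satisfy
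\[
  \diam(\sigma_j) \leq D, \qquad \dist(\sigma_j,\sigma_k) \geq d \quad (j \neq k).
\]
\end{assumption}

In \cite{LSW}, $PXP$ is extended by zero to $\range(P)^\perp$ and the $\sigma_j$ partition its spectrum. This is a special case of Assumption \ref{as:usg}.

\begin{definition}[Band projectors]
The band projector $P_j$ is the orthogonal projector of $L^2(\R^2)$ onto the spectral subspace of $PXP$ in $\range(P)$ for the set $\sigma_j$.
\end{definition}

The central estimate is proved in Section \ref{sec:bands}.

\begin{proposition} \label{prop:bands}
Let $\alpha > 0$, and let $P$ be any orthogonal projector with $\|P\|_{4\alpha} \leq M < \infty$ which satisfies Assumption \ref{as:usg}. There are $\gamma, L > 0$, depending only on $\alpha, M, d, D$, such that for all $j \in \cJ$ and $a \in \sigma_j$ we have $\range(P_j) \subset \cD(X)$ and
\[
  \|P_j\|_{2\gamma} \leq L, \qquad \|(X - a)P_j\|_\gamma \leq L, \qquad \|[Y,P_j]\|_\gamma \leq L .
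\]
\end{proposition}

By \eqref{eq:P-local} this applies to the Fermi projection with $\alpha = \mu/8$. Fix the resulting $\gamma$ and $L$. By Lemma \ref{lem:sa}, each $P_jYP_j$ is self-adjoint. For $f$ in its domain, $a \in \sigma_j$, and $b \in \R$, the relation $f = P_j f$ gives
\begin{equation} \label{eq:two}
  (X - a) f = (X-a)P_j\, f, \qquad (Y - b) f = [Y,P_j]\, f + (P_jYP_j - b) f .
\end{equation}
In Sections \ref{sec:compact} and \ref{sec:decay} we draw two conclusions from these identities, under the hypotheses of Theorem \ref{th:main}.

\begin{lemma} \label{lem:compact}
For every $j \in \cJ$, the resolvent of $P_jYP_j$ is compact.
\end{lemma}

\begin{lemma} \label{lem:decay}
Let $\psi \in \range(P_j)$ be a normalized eigenfunction of $P_jYP_j$ with eigenvalue $b$, and let $a \in \sigma_j$. Put $\rho(\vec{x}) := \sqrt{1 + (x_1 - a)^2 + (x_2 - b)^2}$ and $r := 2\sqrt{1 + 2L^2}$. Then
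\[
  \|e^{\gamma\rho}\psi\| \leq 2e^{\gamma r}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
By the spectral theorem, $\range(P)$ is the orthogonal sum of the spaces $\range(P_j)$. By Lemma \ref{lem:compact}, each of these has an orthonormal basis of eigenfunctions of $P_jYP_j$. Any such bases satisfy (1) and (3), and Lemma \ref{lem:decay} gives (2) with $C = 4e^{2\gamma r}$.
\end{proof}

\section{Proof of the commutator bound and of self-adjointness (Lemmas \ref{lem:cauchy} and \ref{lem:sa})} \label{sec:sa}

\begin{proof}[Proof of Lemma \ref{lem:cauchy}]
Let $\phi$ be a $\gamma$-weight and $h$ a $1$-weight. The operator-valued function $F(s) := e^{\phi + sh}\, T e^{-\phi - sh}$ is entire. For $|s| \leq \gamma$ we have $\|F(s)\| \leq M$, because $\phi + (\operatorname{Re} s) h$ is a $2\gamma$-weight and $e^{i (\operatorname{Im} s) h}$ is unitary. Since $F'(0) = [h,T]_\phi$, Cauchy's estimate gives
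\begin{equation} \label{eq:cauchy}
  \|[h,T]\|_\gamma \leq M/\gamma \qquad \text{for every $1$-weight } h.
\end{equation}
Part (1) follows, as $T_{\epsilon h} - T = \int_0^\epsilon [h,T]_{sh} \dee s$.

For (2), use the $1$-weights $h_n := \max(-n,\min(W,n))$. If $f \in \cD(W)$, then $h_n T f = T h_n f + [h_n,T] f$ is bounded in $L^2$ uniformly in $n$, so $Tf \in \cD(W)$ by monotone convergence. It follows that $[h_n,T]_\phi f \to [W,T]_\phi f$ for every $\gamma$-weight $\phi$ and every $f \in \cD(W)$, and \eqref{eq:cauchy} passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sa}]
By Lemma \ref{lem:cauchy}, $\Pi$ preserves $\cD(W)$, so the left side of \eqref{eq:diag} has domain $\cD(W)$. On this domain $[W,\Pi] = \Pi^\perp W \Pi - \Pi W \Pi^\perp$, and hence
\[
  (2\Pi - I)[W,\Pi] = -\Pi^\perp W \Pi - \Pi W \Pi^\perp .
\]
This proves \eqref{eq:diag} and shows that the bounded operator $(2\Pi - I)[W,\Pi]$ is symmetric. The direct sum in \eqref{eq:diag} is therefore self-adjoint, and so is each summand.
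\end{proof}

\section{Proof of the estimates on $P_j$ (Proposition \ref{prop:bands})} \label{sec:bands}

Let $Q := I - P$ and $\kappa := D + d$. By Lemma \ref{lem:sa}, the operator
\[
  N := PXP \oplus (QXQ + i\kappa) = X + K, \qquad K := (2P - I)[X,P] + i\kappa Q,
\]
with domain $\cD(X)$, is normal, and its spectrum lies in $\sigma(PXP) \cup (\R + i\kappa)$. By Lemma \ref{lem:cauchy}(2),
\[
  \|K\|_{2\alpha} \leq M' := \frac{(2M+1)M}{2\alpha} + \kappa (M+1).
\]
Put $\gamma := \alpha d/(8M')$. Since $M' \geq d$ we have $2\gamma \leq \alpha$, and Lemma \ref{lem:cauchy}(1) gives
\begin{equation} \label{eq:small}
  \|K_\phi - K\| \leq d/4 \qquad \text{for every $2\gamma$-weight } \phi .
\end{equation}
Nothing so far depends on $j$.

Now fix $j \in \cJ$ and $a \in \sigma_j$. The set $\{t \in \R : \dist(t,\sigma_j) < d/2\}$ is a finite union of disjoint open intervals, all inside one interval of length $\kappa$. It meets no other $\sigma_k$, and the endpoints of these intervals are at distance at least $d/2$ from $\sigma(PXP)$. Let $\cC_j$ consist of the positively oriented circles which have these intervals as diameters. Then $\cC_j$ has length at most $\pi\kappa$, and on it $|z - a| \leq \kappa$ and $|\operatorname{Im} z| \leq \kappa/2$. The distance from a real number to one of these circles is attained at an endpoint of its real diameter. Thus $\dist(\cC_j, \sigma(N)) \geq d/2$, and the part of $\sigma(N)$ enclosed by $\cC_j$ is $\sigma_j \cap \sigma(PXP)$. With $R(z) := (z - N)^{-1}$, the spectral theorem gives
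\begin{equation} \label{eq:riesz}
  P_j = \frac{1}{2\pi i} \oint_{\cC_j} R(z) \dee z, \qquad \|R(z)\| \leq \frac{2}{d} \quad (z \in \cC_j).
\end{equation}

Let $z \in \cC_j$ and let $\phi$ be a $2\gamma$-weight. As $e^\phi$ commutes with $X$, the bounded operator $R(z)_\phi$ is the inverse of $z - N - (K_\phi - K)$. Therefore
\[
  R(z)_\phi = R(z) + R(z)(K_\phi - K)R(z)_\phi .
\]
By \eqref{eq:small} and \eqref{eq:riesz}, $\|R(z)_\phi\| \leq \frac{2}{d} + \frac12 \|R(z)_\phi\|$. Hence $\|R(z)\|_{2\gamma} \leq 4/d$, and integration over $\cC_j$ gives
\[
  \|P_j\|_{2\gamma} \leq 2\kappa/d .
\]
Lemma \ref{lem:cauchy}(2) then gives $\|[Y,P_j]\|_\gamma \leq 2\kappa/(d\gamma)$.

Finally, $(X - a)R(z) = (z - a - K)R(z) - I$. Since $X$ is closed, we may apply it under the integral in \eqref{eq:riesz}. This shows that $\range(P_j) \subset \cD(X)$ and
\[
  (X - a)P_j = \frac{1}{2\pi i}\oint_{\cC_j} (z - a - K)R(z) \dee z .
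\]
Thus $\|(X-a)P_j\|_{\gamma} \leq 2\kappa(\kappa + M')/d$. Take $L$ to be the largest of the three bounds. \qed

\section{Proof of compactness of the resolvent (Lemma \ref{lem:compact})} \label{sec:compact}

Let $S := (P_jYP_j + i)^{-1}$, viewed as a map from $\range(P_j)$ to $L^2(\R^2)$, and fix $a \in \sigma_j$. If $f = Sg$ with $\|g\| \leq 1$, then $\|f\| \leq 1$ and $\|P_jYP_j f\| \leq 1$. By \eqref{eq:two} with $b = 0$,
\[
  \|(X - a)f\| + \|Yf\| \leq 2L + 1 .
\]
Let $\chi_n$ be the indicator function of the disc of radius $n$ about $(a,0)$. Since $S = PS$, we obtain
\[
  \|S - P\chi_n S\| \leq \|(1 - \chi_n) S\| \leq (2L+1)/n .
\]
By \eqref{eq:kernel}, $P\chi_n$ has a square integrable kernel and is compact. So $S$ is a norm limit of compact operators. \qed

\section{Proof of exponential localization (Lemma \ref{lem:decay})} \label{sec:decay}

The function $\rho$ is $1$-Lipschitz, so $\phi := \gamma\min(\rho,n)$ is a $\gamma$-weight for each $n \geq 1$. Let $u := e^{\phi}\psi \in L^2(\R^2)$. Taking $f = \psi$ in \eqref{eq:two} and multiplying by $e^\phi$ gives
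\[
  (X - a)u = \bigl((X-a)P_j\bigr)_\phi\, u, \qquad (Y - b)u = [Y,P_j]_\phi\, u .
\]
By Proposition \ref{prop:bands},
\[
  \|\rho u\|^2 = \|u\|^2 + \|(X-a)u\|^2 + \|(Y-b)u\|^2 \leq (1 + 2L^2)\|u\|^2 = \tfrac14 r^2 \|u\|^2 .
\]
We have $|u| \leq e^{\gamma r}|\psi|$ where $\rho \leq r$, and $|u| \leq \rho|u|/r$ elsewhere. Hence
\[
  \|u\| \leq e^{\gamma r} + \|\rho u\|/r \leq e^{\gamma r} + \tfrac12 \|u\| .
\]
Thus $\|u\| \leq 2e^{\gamma r}$ for every $n$, and the lemma follows by monotone convergence. \qed

\section{Extension to higher dimensions and to discrete models} \label{sec:extensions}

The same proof gives the extensions outlined in \cite[Sections 8 and 9]{LSW}. Let $\nu \geq 2$, and let $P$ be an orthogonal projector on $L^2(\R^\nu)$ or on $\ell^2(\Z^\nu;\C^q)$ which satisfies \eqref{eq:kernel}. Write $X_1,\dots,X_\nu$ for the coordinates and set $\cP_0 := \{P\}$. For $k = 1,\dots,\nu-1$ in turn, assume that the operators $\Pi X_k \Pi$, $\Pi \in \cP_{k-1}$, have uniform spectral gaps with common constants $d, D$, and let $\cP_k$ be the set of all their band projectors.

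\begin{theorem}
Under these assumptions, $\range(P)$ has an orthonormal basis of eigenfunctions of the operators $\Pi X_\nu \Pi$, $\Pi \in \cP_{\nu-1}$. There are $C,\gamma > 0$ such that each member $\psi$ of this basis satisfies $\|e^{\gamma|\vec{x} - \vec{c}|}\psi\| \leq C$ for some $\vec{c} \in \R^\nu$.
\end{theorem}

\begin{proof}
Sections \ref{sec:sa} and \ref{sec:bands} use neither the dimension nor the underlying measure. The first conclusion of Proposition \ref{prop:bands} has the same form as its hypothesis on $P$, so the proposition can be applied $\nu - 1$ times. This gives $\gamma, L > 0$ with the following property. For any chain $P = \Pi_0, \Pi_1, \dots, \Pi_{\nu-1}$ in which $\Pi_k$ is a band projector of $\Pi_{k-1}X_k\Pi_{k-1}$, and for any $a_k$ in the corresponding bands, the $\nu$ operators
\[
  (X_1 - a_1)\Pi_1, \quad \dots, \quad (X_{\nu-1} - a_{\nu-1})\Pi_{\nu-1}, \quad [X_\nu,\Pi_{\nu-1}]
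\]
have $\|\cdot\|_\gamma$ at most $L$. A function in $\range(\Pi_{\nu-1})$ is fixed by every $\Pi_k$, so \eqref{eq:two} holds with one identity for each coordinate. Sections \ref{sec:compact} and \ref{sec:decay} now apply with $2L$ and $2L^2$ replaced by $\nu L$ and $\nu L^2$. The center of an eigenfunction with eigenvalue $b$ is $\vec{c} = (a_1,\dots,a_{\nu-1},b)$.
\end{proof}

\end{document}
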